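# The five-vertex surface tension from one product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of de Gier, Kenyon and Watson that computes the free energy and surface tension of the five-vertex model and integrates its Euler–Lagrange equation. The leading eigenvalue of the transfer matrix is written as a product of values of one nonvanishing analytic function at equally spaced points. The thermodynamic limit is then a Riemann sum. Corner weights $r<1$ and $r>1$ are treated together.

## 1. Introduction

### The model

Fix $r>0$, $r\ne1$, and put $\beta=1-r^2$. A five-vertex configuration is a family of vertex-disjoint north-west lattice paths. Each corner has weight $r$, each vertical edge $e^X$, and each horizontal edge $e^Y$.

On a cylinder of circumference $N$, the transfer matrix has one block $e^{nX}T$ for each number $n$ of paths. For $0<n<N$, represent an $n$-subset of $\mathbb Z/N$ by integers $x_1<\dots<x_n<x_{n+1}:=x_1+N$, counted westward. Then
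$$
(T\psi)(x)=\sum_{x_j\le y_j<x_{j+1}}\psi(y)\prod_{j=1}^n\big(r^2+\beta\,\mathbf 1_{y_j=x_j}\big)\,e^{Y(y_j-x_j)}. \tag{1}
$$
This nonnegative matrix is irreducible, since it allows any one particle to step to an adjacent empty site ahead. Let $\Lambda_{N,n}(Y)$ be its Perron root. The two remaining blocks give $\Lambda_{N,0}=1+e^{NY}$ and $\Lambda_{N,N}=1$.

As in [1], the microcanonical free energy, free energy and surface tension are
$$
F_m(s,Y)=\lim_{\substack{N\to\infty\\ n/N\to s}}\frac{\log\Lambda_{N,n}(Y)}N,\qquad
F(X,Y)=\lim_{N\to\infty}\max_n\frac{nX+\log\Lambda_{N,n}(Y)}N,
$$
$$
\sigma(s,t)=\sup_{X,Y}\,\big(sX+tY-F(X,Y)\big).
$$

### The theorem

Let $\mathbb H$ be the upper half-plane, and use principal branches. Put
$$
\Delta=\{s,t>0,\ s+t<1\},\qquad \Delta_r=\{(s,t)\in\Delta:\ st<r^2(1-s)(1-t)\}.
$$
For $r>1$ we have $\Delta_r=\Delta$. For $r<1$, the set $\Delta_r$ is the part of $\Delta$ below a hyperbola.

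For $a\in\mathbb H$ define
$$
b=\frac{1-a}{1-\beta a},\qquad \theta=\pi+\arg(1-\beta a),\qquad s=\frac{\arg a}{\theta},\qquad t=\frac{\arg\bar b}{\theta}.
$$
Then $\bar b\in\mathbb H$ and $(1-\beta a)(1-\beta b)=r^2$. The involution $a\mapsto\bar b$ preserves $\theta$ and exchanges $s$ and $t$. Finally, let
$$
B_\gamma(v)=\tfrac1\pi\big(\arg v\,\log|1-\gamma v|+\operatorname{Im}\operatorname{Li}_2(\gamma v)\big),\qquad B=B_1,
$$
$$
\mathsf X=\log|b|-B_\beta(\bar b),\qquad \mathsf Y=\log|a|-B_\beta(a),\qquad \mathsf F=B(a)-B_\beta(a).
$$

**Theorem 1.** *The limits $F_m$ and $F$ exist, and the following hold.*

*(a) The map $a\mapsto(s,t)$ is a real-analytic diffeomorphism $\mathbb H\to\Delta_r$, and*
$$
\sigma(s,t)=s\mathsf X+t\mathsf Y-\mathsf F,\qquad \nabla\sigma=(\mathsf X,\mathsf Y),\qquad F(\mathsf X,\mathsf Y)=\mathsf F,\qquad F_m(s,\mathsf Y)=\mathsf F-s\mathsf X .
$$
*On $\Delta_r$ the Hessian of $\sigma$ is positive definite, with determinant $\theta^4/\pi^2$.*

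*(b) If $r<1$, then $\sigma=(1-s-t)\log(1-r^2)$ on $\Delta\setminus\Delta_r$.*

*(c) On the sides $s=0$ and $t=0$ of $\Delta$ we have $\sigma=0$. On the side $s+t=1$ we have $\sigma=-2\min(s,t)\log^+r$. Outside $\overline\Delta$, $\sigma=+\infty$. At every $(X,Y)$ not of the form $(\mathsf X,\mathsf Y)$,*
$$
F(X,Y)=\max\{0,\ X,\ Y,\ \tfrac12(X+Y)+\log r\}.
$$

Put $w=1/(\beta a)$ and $z=1/(\beta b)$, so that $1-w-z+\beta wz=0$.

**Theorem 2.** *Let $h(x,y)$ be $C^2$, with gradient in $\Delta_r$, near a point where its Hessian matrix is nonzero. Let $a(x,y)$ correspond to $(s,t)=\nabla h$. Then $h$ solves the Euler–Lagrange equation $\operatorname{div}\nabla\sigma(\nabla h)=0$ near that point if and only if $a$ is a local coordinate and*
$$
E=h+(w-1)x+(z-1)y \tag{2}
$$
*is a holomorphic function of $a$.*

*These solutions are parametrized as follows. Take any holomorphic $E$, put $G=-\operatorname{Im}\int\frac{\beta E\,da}{1-\beta a}$ for any primitive, and solve*
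$$
(w-1+s)\,x+(z-1+t)\,y=E-G/\theta,\qquad h=sx+ty+G/\theta \tag{3}
$$
*for real $x,y,h$. This linear system is nonsingular, and it gives a solution wherever $a\mapsto(x,y)$ has nonzero Jacobian.*

Section 6 translates these formulas into the notation of [1]. The minimizers of $\iint\sigma(\nabla h)$ describe limit shapes by the general variational principle, which [1] takes from Cohn, Kenyon and Propp [2]. We neither reprove nor use that principle.

### Previous work and what is new

The phase diagram was obtained by non-rigorous Bethe ansatz methods in [5, 6, 7]. Theorems 1 and 2 are due to de Gier, Kenyon and Watson [1], apart from the value of the Hessian determinant and the form (3), which are due to Kenyon and Prause [3, 4]. Kenyon and Prause simplified the integration of the Euler–Lagrange equation, but they use the surface tension of [1] as a black box. I know of no rigorous derivation of it other than [1], which is also the one cited in the recent paper [10].

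The proof in [1] imports the six-vertex Bethe equations and selects roots using the geometry of Cassini ovals. It evaluates the eigenvalue by Jensen's formula in four cases, according to the sign of $r-1$ and the position of the roots on one or two ovals. The frozen phase needs a further argument with defect paths.

What is new here is the proof. Its main step is Proposition 5, a single product formula for the Perron root that holds for all $0<n<N$ and on both sides of $r=1$. It replaces the root selection and the four asymptotic computations by one Riemann sum. A second simplification is the sine relation (7), which gives the range of slopes and the hyperbola directly. No result of [1] is used.

Several ingredients are known. The determinant form of the eigenvectors is standard for this model and for TASEP [8, 9], and we verify it in a few lines. Prolhac [9] parametrized TASEP Bethe roots by inverting a map equivalent to our $\Phi$. Identity (10) and the harmonic function $G$ in Section 5 come from [3, 4].

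## 2. The Perron root

**Lemma 3.** *Let $a_1,\dots,a_n\in\mathbb C\setminus\{0,1,1/\beta\}$ be distinct, and put $c_k=r^2/(1-\beta a_k)$. Suppose that for some $q$,*
$$
a_k^Nc_k^n=q\quad(1\le k\le n),\qquad e^{NY}\prod_kc_k=(-1)^{n-1}q. \tag{4}
$$
*Then $\psi(x)=e^{-Y\sum x_j}\det\big[a_k^{x_j}c_k^{\,j}\big]$ is an eigenvector of $T$, with eigenvalue*
$$
(1-q)\prod_k\frac{1-\beta a_k}{1-a_k}.
$$

*Proof.* Let $V_j$ be the column $(a_k^{x_j}c_k^{\,j})_k$, so that $V_{n+1}=qV_1$. By (4), $\psi$ is invariant under $x\mapsto(x_2,\dots,x_{n+1})$, so it is a function on subsets of $\mathbb Z/N$. At $x_j=j$ the determinant is a Vandermonde determinant in the distinct nonzero numbers $a_kc_k$. Thus $\psi\neq0$.

In (1) the factors $e^{Yy_j}$ cancel and the $y_j$ range independently, so we can sum column by column. With $c=r^2/(1-\beta a)$, a geometric series gives
$$
\sum_{y=x_j}^{x_{j+1}-1}\big(r^2+\beta\mathbf 1_{y=x_j}\big)a^yc^j=\frac{1-\beta a}{1-a}\,\big(a^{x_j}c^j-a^{x_{j+1}}c^{j+1}\big).
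$$
It remains to note that $\det(V_1-V_2,\dots,V_n-qV_1)=(1-q)\det(V_1,\dots,V_n)$. ∎

To solve (4), fix $g>1$ and consider
$$
\Phi(a)=g\log a-\log(1-\beta a)\quad\text{on}\quad U=\mathbb C\setminus\{a\in\mathbb R:\ a\le0\ \text{ or }\ \beta a\ge1\}.
$$
The rational function $\Phi'$ has a single finite zero $a_*$, given by $\beta a_*=g/(g-1)>1$. Put $\kappa_*=\operatorname{Re}\Phi(a_*)$. Let $\delta=1$ if $\beta>0$, and $\delta=g-1$ if $\beta<0$.

**Lemma 4.** *$\Phi$ maps $U$ conformally onto the slit strip*
$$
\Omega=\{|\operatorname{Im}\zeta|<g\pi\}\setminus\{\operatorname{Re}\zeta\ge\kappa_*,\ \operatorname{Im}\zeta=\pm\delta\pi\},
$$
*and it maps $\mathbb H$ onto $\Omega\cap\mathbb H$.*

*Proof.* On $\mathbb H$ this is a Schwarz–Christoffel map, and we trace its boundary values. We have $\operatorname{Re}\Phi\to-\infty$ at $0$, and $\operatorname{Re}\Phi\to+\infty$ at $1/\beta$ and at $\infty$. These points cut $\partial\mathbb H$ into three intervals.

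On the two intervals adjacent to $0$, $\operatorname{Re}\Phi$ is monotone and $\operatorname{Im}\Phi$ equals $0$ and $g\pi$ respectively. On the third, $\{\beta a>1\}$, we have $\operatorname{Im}\Phi=\delta\pi$, while $\operatorname{Re}\Phi$ descends from $+\infty$ to $\kappa_*$ and returns. So the boundary of $\Omega\cap\mathbb H$ is traced exactly once, and the argument principle gives the claim for $\mathbb H$. Now reflect in the real axis. ∎

Write $a(\zeta)$ for the inverse of $\Phi$. We need it only for $|\operatorname{Im}\zeta|\le\pi$. The slits enter the interior of this strip only when $\beta<0$ and $g<2$. On the slits, define $a$ and $\log a$ as limits from above in $\zeta$. They are then continuous along every horizontal line. Put
$$
\lambda(\zeta)=\beta+r^2\,\frac{1-a^g}{1-a}=\frac{1-\beta a}{1-a}\,\big(1-r^2e^\zeta\big),\qquad a=a(\zeta).
$$
The two expressions agree because $a^g=e^\zeta(1-\beta a)$. The singularity at $a=1$ is removable, and $\lambda>1$ for real $\zeta$.

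We will use two consequences of $|a|^g=e^{\operatorname{Re}\zeta}|1-\beta a|$ on the strip $|\operatorname{Im}\zeta|\le\pi$.

- As $\operatorname{Re}\zeta\to-\infty$, we have uniformly $a\to0$, $g\log a=\zeta+o(1)$ and $\lambda\to1$.
- The functions $\log|a|$ and $\log|1-\beta a|$ are locally bounded in $(g,\zeta)$. So is $\log|\lambda|$. Indeed, the first expression for $\lambda$ is bounded. The second could be small only near $\zeta=-\log r^2=\Phi(1)$, where $\lambda$ is close to $\beta+r^2g>1$.

**Proposition 5.** *Let $0<n<N$, $g=N/n$, $\kappa\in\mathbb R$, and $\zeta_k=\kappa+i\pi(2k-n-1)/n$. Then*
$$
\Lambda_{N,n}(Y)=\prod_{k=1}^n\lambda(\zeta_k)\qquad\text{at}\qquad Y=\frac1n\sum_{k=1}^n\log|a(\zeta_k)| .
$$

*Proof.* Put $a_k=a(\zeta_k)$. Their arguments cancel in pairs, so $nY=\sum\log a_k$. The numbers $a_k^gc_k=r^2e^{\zeta_k}$ are the $n$-th roots of $q=(-1)^{n-1}r^{2n}e^{n\kappa}$. This gives both equations in (4), and also $1-q=\prod_k(1-r^2e^{\zeta_k})$.

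If $\kappa\ne\kappa_*$, the $a_k$ are distinct. (When two conjugate $\zeta_k$ lie on the slits, our convention selects two real points on opposite sides of $a_*$.) If $\kappa\neq\Phi(1)$, no $a_k$ equals $1$. By Lemma 3, $\mu(\kappa)=\prod_k\lambda(\zeta_k)$ is therefore an eigenvalue of $T$ for all but at most two values of $\kappa$. By continuity it is an eigenvalue for all $\kappa$.

The set of $\kappa$ for which $\mu(\kappa)$ is the Perron root is closed. It is also open, because the Perron root is algebraically simple and the spectrum varies continuously. It remains to show that this set is nonempty.

As $\kappa\to-\infty$ we have $c_k\to r^2$ and $a_ke^{-Y}\to e^{i\pi(2k-n-1)/N}$. By Vandermonde's formula, $\psi$ tends to a nonzero multiple of the positive vector
$$
\prod_{j<l}\sin\frac{\pi(x_l-x_j)}N .
$$
For very negative $\kappa$, the vector $\psi$ thus has nonzero pairing with the positive left Perron vector. Hence its eigenvalue is the Perron root. ∎

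## 3. The coordinate $a$

**Lemma 6.** *The map $a\mapsto(s,t)$ is a real-analytic diffeomorphism $\mathbb H\to\Delta_r$. If $r<1$ and $(s,t)$ tends to a point of the hyperbola $\Delta\cap\partial\Delta_r$, then $\mathsf X,\mathsf Y,\mathsf F\to-\log\beta$.*

*Proof.* The point $\beta-1/a=-(1-\beta a)/a$ lies in $\mathbb H$, and its argument is congruent modulo $2\pi$ to $(1-s)\theta\in(-\pi,2\pi)$. So $0<(1-s)\theta<\pi$, and likewise $0<(1-t)\theta<\pi$. The point
$$
u=1-1/a=b\,(\beta-1/a)
$$
also lies in $\mathbb H$, so $(1-s-t)\theta=\arg u>0$. Hence $(s,t)\in\Delta$.

The law of sines in the triangle $0,1,\beta a$ gives
$$
\beta a=e^{is\theta}\,\frac{\sin\theta}{\sin((1-s)\theta)}, \tag{5}
$$
or equivalently
$$
1-\beta a=-e^{i\theta}\,\frac{\sin(s\theta)}{\sin((1-s)\theta)}. \tag{6}
$$
The same holds with $(\bar b,t)$ in place of $(a,s)$. So the relation $(1-\beta a)(1-\beta b)=r^2$ reads
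$$
\rho(\theta):=\frac{\sin(s\theta)\,\sin(t\theta)}{\sin((1-s)\theta)\,\sin((1-t)\theta)}=r^2 . \tag{7}
$$

Now fix $(s,t)\in\Delta$ and let $\theta$ range over $0<\theta<\pi/(1-\min(s,t))$. The function $C(x)=x\cot x$ is strictly decreasing on $(0,\pi)$, so
$$
\theta\,(\log\rho)'=\big[C(s\theta)-C((1-t)\theta)\big]+\big[C(t\theta)-C((1-s)\theta)\big]>0 .
$$
Thus $\rho$ increases from $st/((1-s)(1-t))$ to $+\infty$. Equation (7) has a solution exactly when $(s,t)\in\Delta_r$, and this solution is unique and analytic in $(s,t)$.

Since $\rho(\pi)=1$, the number $\sin\theta$ has the sign of $\beta$. Hence (5) and its analogue define points $a,\bar b\in\mathbb H$ with arguments $s\theta$ and $t\theta$. By (6) and (7), they satisfy $\arg(1-\beta a)=\theta-\pi$ and $(1-\beta a)(1-\beta b)=r^2$. This constructs an analytic inverse to $a\mapsto(s,t)$.

At the hyperbola, monotonicity of $\rho$ forces $\theta\to0$. By (5), $\beta a\to1/(1-s)$ and $\beta\bar b\to1/(1-t)$. The stated limits follow from $\operatorname{Im}\operatorname{Li}_2(x+i0)=\pi\log x$ for $x>1$. ∎

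Next we differentiate. From $d\operatorname{Li}_2(v)=-\log(1-v)\,d\log v$ we get
$$
\pi\,dB_\gamma(v)=\arg v\;d\log|1-\gamma v|-\arg(1-\gamma v)\,d\log|v|. \tag{8}
$$
Put
$$
\omega_1=d\log a-s\,d\log(1-\beta a),\qquad \omega_2=d\log b+t\,d\log(1-\beta a).
$$
Substituting the definitions of $\theta,s,t$ into (8) gives
$$
\begin{gathered}
d\mathsf Y=\tfrac\theta\pi\operatorname{Re}\omega_1,\qquad d\mathsf X=\tfrac\theta\pi\operatorname{Re}\omega_2,\\
d\mathsf F=\tfrac\theta\pi\big(s\,d\log|b|+t\,d\log|a|\big)=s\,d\mathsf X+t\,d\mathsf Y .
\end{gathered}\tag{9}
$$
Also $\theta\,ds=\operatorname{Im}\omega_1$ and $\theta\,dt=-\operatorname{Im}\omega_2$. Both $\omega_j$ are multiples of $da$. With the Wirtinger derivative $\partial=\partial/\partial a$, it follows that
$$
\partial\mathsf Y=iK\,\partial s,\qquad \partial\mathsf X=-iK\,\partial t,\qquad K=\theta^2/\pi . \tag{10}
$$

## 4. Proof of Theorem 1

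Write $f_N(Y)=N^{-1}\log\Lambda_{N,n}(Y)$. The sum of the entries of $T^M$ is a polynomial in $e^Y$ with nonnegative coefficients and degree at most $M(N-n)$. Letting $M\to\infty$ shows that $f_N$ is convex, with slope in $[0,1-n/N]$.

For $0<n<N$ we also have, with $Y^+=\max(Y,0)$,
$$
\max\big(1,\ r^2e^{(N-n)Y}\big)\ \le\ \Lambda_{N,n}(Y)\ \le\ \binom Nn\max(1,r^2)^{\min(n,N-n)}\,e^{(N-n)Y^+}. \tag{11}
$$
For the lower bound, restrict $T$ to blocks of $n$ consecutive particles. A block can stay put, or its leader can jump $N-n$ steps and form a new block. The upper bound is a bound on row sums, since at most $\min(n,N-n)$ particles move.

**Step 1: Riemann sums.** Let $n/N\to s\in(0,1)$ and fix $\kappa$. The points $\zeta_k$ are the midpoints of $n$ equal parts of the segment $[\kappa-i\pi,\kappa+i\pi]$. The functions $\log|a|$ and $\log|\lambda|$ are locally bounded. Off the slits they are continuous in $(g,\zeta)$, by the implicit function theorem.

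By dominated convergence and symmetry under conjugation, the quantities $Y$ and $f_N(Y)$ of Proposition 5 converge to
$$
I(\kappa)=\frac1\pi\int_0^\pi\log|a(\kappa+iv)|\,dv,\qquad J(\kappa)=\frac s\pi\int_0^\pi\log|\lambda(\kappa+iv)|\,dv,
$$
where now $g=1/s$. Both are continuous in $\kappa$. Since the $f_N$ are $1$-Lipschitz, $F_m(s,I(\kappa))$ exists and equals $J(\kappa)$.

**Step 2: evaluating the integrals.** For $a\in\mathbb H$ we have
$$
\operatorname{Im}\Phi(a)=\pi+\theta(a)\,\big(s(a)/s-1\big).
$$
So $s(a)=s$ exactly when $\operatorname{Im}\Phi(a)=\pi$. The line $\operatorname{Im}\zeta=\pi$ meets $\Omega$ in a set $\{\kappa+i\pi:\kappa<\kappa_s\}$, with $\kappa_s\le\infty$. By Lemmas 4 and 6, the endpoint $a(\kappa+i\pi)$ therefore parametrizes the whole slice $\{s\}\times(0,t_s)$ of $\Delta_r$, with $t\to0$ as $\kappa\to-\infty$. In this step and the next, $\theta,t,\mathsf X,\mathsf Y,\mathsf F$ are evaluated at that endpoint.

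For $0<v\le\pi$ take $\arg\lambda=\arg(1-r^2e^\zeta)-\arg b$. Both terms lie in $[-\pi,0]$. The pair $(\arg a,\arg\lambda)$ tends to $(0,0)$ as $v\to0$, because $a$ and $\lambda$ are positive there. It equals $(s\theta,t\theta)$ at $v=\pi$. It has no jump if the segment crosses a slit, because then $\beta<0$, and $\arg a=\pi$, $\arg b=-\pi$ on both sides.

The Cauchy–Riemann equation $\partial_\kappa\log|\cdot|=\partial_v\arg(\cdot)$ now gives, for $\kappa<\kappa_s$ with $\kappa\ne\kappa_*$,
$$
I'(\kappa)=s\theta/\pi,\qquad J'(\kappa)=st\theta/\pi .
$$
Along the curve of endpoints, $\omega_1=s\,d\Phi=s\,d\kappa$. By (9), the functions $\mathsf Y$ and $\mathsf F-s\mathsf X$ have these same two derivatives. As $\kappa\to-\infty$, both $I$ and $\mathsf Y$ equal $s\kappa+o(1)$, while $J,\mathsf X,\mathsf F\to0$. Hence $I=\mathsf Y$ and $J=\mathsf F-s\mathsf X$, so
$$
F_m(s,\mathsf Y)=\mathsf F-s\mathsf X,\qquad \partial_YF_m(s,\mathsf Y)=t . \tag{12}
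$$

**Step 3: the remaining values of $Y$.** Formula (12) covers an interval $-\infty<Y<Y_s\le\infty$, on which the slope runs through $(0,t_s)$.

If $r>1$, then $t_s=1-s$, the largest possible slope. If $Y_s$ is finite, convexity and the slope bound force $f_N$ to converge on $[Y_s,\infty)$ to the affine continuation with slope $1-s$.

If $r<1$, Lemma 6 gives $Y_s=-\log\beta$ and $F_m(s,Y_s)=(1-s)Y_s$. The slope bound and the lower bound in (11) then give $F_m(s,Y)=(1-s)Y$ for all $Y\ge Y_s$.

So $F_m(s,Y)$ exists for all $Y$. Its Legendre transform in $Y$ is
$$
\tau(s,t):=\sup_Y\big(tY-F_m(s,Y)\big)=
\begin{cases}s\mathsf X+t\mathsf Y-\mathsf F&\text{on }\Delta_r,\\ (1-s-t)\log\beta&\text{on }\Delta\setminus\Delta_r.\end{cases}
$$

**Step 4: $\sigma=\tau$.** By (9), $\nabla\tau=(\mathsf X,\mathsf Y)$ on $\Delta_r$. By (10), the nonzero vector $(\partial s,\partial t)$ lies in the kernel of
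$$
\begin{pmatrix}\tau_{ss}&\tau_{st}+iK\\ \tau_{st}-iK&\tau_{tt}\end{pmatrix}.
$$
Hence $\tau_{ss}\tau_{tt}-\tau_{st}^2=K^2$. Since $\tau$ is convex in $t$ by definition, its Hessian is positive definite on $\Delta_r$. For $r<1$, Lemma 6 shows that $\tau$ is $C^1$ across the hyperbola, which meets any line at most twice. Thus $\tau$ is convex on $\Delta$ in both cases.

By (11) and the values of $\Lambda_{N,0}$ and $\Lambda_{N,N}$, the limit $F_m$ also exists at $s=0$ and $s=1$. We now have convergence along every sequence with $n/N\to s\in[0,1]$. This implies that $F_m$ is continuous in $s$ and that the maxima defining $F$ converge. Therefore
$$
F(X,Y)=\sup_{0<s<1}\big(sX+F_m(s,Y)\big)=\sup_{(s,t)\in\Delta}\big(sX+tY-\tau(s,t)\big).
$$
By Fenchel duality, $\sigma$ is the closure of the convex function $\tau$. That is, it equals $\tau$ on $\Delta$ and $+\infty$ outside $\overline\Delta$, and on $\partial\Delta$ it is the limit of $\tau$ along segments from the interior [11, Theorems 7.5 and 12.2]. This proves (a) and (b).

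**Step 5: boundary values.** As $t\to0$ with $s$ fixed, we have $a\to0$ and $t=O(|a|)$, so $\sigma\to0$. The involution $a\mapsto\bar b$ exchanges $(s,\mathsf X)$ with $(t,\mathsf Y)$. Thus $\sigma(s,t)-\sigma(t,s)$ has zero gradient and vanishes on the diagonal, so $\sigma$ is symmetric. This settles the sides $t=0$ and $s=0$. For $r<1$, part (b) settles the third side.

For $r>1$, fix $s<1/2$ and let $t\to1-s$. Then $\rho\to1$ pointwise, so the solution of (7) tends to $\pi/(1-s)$. By (5), $a\to\infty$, and so $u\to1$. We use the following form of $\sigma$, which is derived from (8) and (9) in Section 6:
$$
\sigma=-(1-s-t)\,\mathsf Y-(1-s)B(u)-sB(1-r^2/u). \tag{13}
$$
Here $1-s-t=\arg u/\theta=O(1/|a|)$ and $\mathsf Y=O(\log|a|)$. Also $B(u)\to0$ and $B(1-r^2/u)\to\log r^2$. So $\sigma(s,1-s)=-2s\log r$. The rest of the boundary follows by symmetry and by the continuity of a closed convex function along a segment.

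Finally, suppose $(X,Y)$ is not of the form $(\mathsf X,\mathsf Y)$. Then the maximum of $sX+tY-\sigma$ is not attained in $\Delta_r$. Since $\sigma$ is $C^1$ on $\Delta$ and affine on $\Delta\setminus\Delta_r$, the maximum is attained on $\partial\Delta$. The boundary values give the formula in (c), whose last term is redundant when $r<1$. ∎

## 5. Proof of Theorem 2

By (10) and the chain rule,
$$
t_x-s_y=2\operatorname{Re}(a_x\,\partial t-a_y\,\partial s),\qquad \mathsf X_x+\mathsf Y_y=2K\operatorname{Im}(a_x\,\partial t-a_y\,\partial s).
$$
The first expression vanishes because $(s,t)=\nabla h$. So the Euler–Lagrange equation $\mathsf X_x+\mathsf Y_y=0$ is equivalent to $a_x\,\partial t=a_y\,\partial s$.

By Lemma 6, $\partial t/\partial s$ is not real. For a solution, $a$ is therefore a local coordinate wherever $da\ne0$, that is, wherever the Hessian of $h$ is nonzero. When $a$ is a local coordinate we have $a_x\bar\partial x+a_y\bar\partial y=0$, and the equation becomes
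$$
\partial s\;\bar\partial x+\partial t\;\bar\partial y=0. \tag{14}
$$

Let $D=2i\beta^{-1}(1-\beta a)\,\partial$. The definitions give $D\theta=-1$, $D(s\theta)=w-1$ and $D(t\theta)=z-1$. Hence
$$
\theta\,Ds=w-1+s,\qquad \theta\,Dt=z-1+t .
$$
Since $dh=s\,dx+t\,dy$, the function $E$ in (2) satisfies
$$
\bar\partial E=\theta\,(Ds\;\bar\partial x+Dt\;\bar\partial y).
$$
So (14) holds if and only if $E$ is holomorphic.

For a solution, put $G=\theta(h-sx-ty)$. Then $dG=h\,d\theta-x\,d(s\theta)-y\,d(t\theta)$, so $DG=-E$. This says that $G=-\operatorname{Im}\int\beta E\,da/(1-\beta a)$ for a suitable primitive, and (3) follows.

Conversely, let $E$ and $G$ be as in the theorem. System (3) has a unique real solution, because $Dt/Ds\notin\mathbb R$. Its first equation says $x\,Ds+y\,Dt+D(G/\theta)=0$, that is, $x\,ds+y\,dt+d(G/\theta)=0$. Its second equation then gives $dh=s\,dx+t\,dy$, and the two together give (2). Wherever $(x,y)$ are local coordinates, $h$ thus has gradient $(s,t)$ and holomorphic $E$, so it is a solution. ∎

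## 6. The notation of de Gier, Kenyon and Watson

The point $u=1-1/a$ is the coordinate $u$ of [1]. It satisfies
$$
1-r^2/u=1/b,\qquad \arg u=(1-s-t)\theta,\qquad |u|=|b|\,|1-\beta a|/|a|.
$$
By (8) and (9),
$$
\begin{aligned}
dB(u)&=\tfrac\theta\pi\big(s\,d\log|u|-(1-s-t)\,d\log|a|\big)=d(\mathsf F-\mathsf Y),\\
dB(1/b)&=-\tfrac\theta\pi\big(t\,d\log|u|+(1-s-t)\,d\log|b|\big)=d(\mathsf F-\mathsf X).
\end{aligned}
$$
Letting $a\to1$ in the first identity and $a\to0$ in the second fixes the constants:
$$
\mathsf F=\mathsf Y+B(u)=\mathsf X+B(1-r^2/u).
$$
Substituting into $\sigma=s\mathsf X+t\mathsf Y-\mathsf F$ gives (13), which is the surface tension formula of [1, §5 and §8.2]. Likewise, (12) becomes their formula
$$
F_m=(1-s)\mathsf Y+(1-s)B(u)+sB(1-r^2/u).
$$

For $r>1$, our $w,z$ are those of [1]. For $r<1$, they are the complex conjugates. The identity $B(1/\bar v)=B(v)-\log|v|$ on $\mathbb H$, also a consequence of (8), gives their expressions for the field:
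$$
\mathsf Y=\begin{cases}-\log(1-r^2)-B(\bar w),&r<1,\\ -\log(r^2-1)+B(w)-\log|w(1-w)|,&r>1.\end{cases}
$$
Up to the same conjugation, (2) is the integrated Euler–Lagrange equation of [1, §7.1 and §8.4]. System (3) is the parametrization of [1, §7.3], whose analytic functions $g$ and $\mathcal F$ satisfy $g=-\beta E$ and $\operatorname{Im}\mathcal F=-r^2G$.

## References

1. J. de Gier, R. Kenyon, S. S. Watson, *Limit shapes for the asymmetric five vertex model*, Comm. Math. Phys. 385 (2021); arXiv:1812.11934.
2. H. Cohn, R. Kenyon, J. Propp, *A variational principle for domino tilings*, J. Amer. Math. Soc. 14 (2001), 297–346.
3. R. Kenyon, I. Prause, *Gradient variational problems in $\mathbb R^2$*, Duke Math. J. 171 (2022); arXiv:2006.01219.
4. R. Kenyon, I. Prause, *The genus-zero five-vertex model*, Probab. Math. Phys. 3 (2022), 707–729.
5. M. Gulácsi, H. van Beijeren, A. C. Levi, *Phase diagram of the five-vertex model*, Phys. Rev. E 47 (1993).
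6. J. D. Noh, D. Kim, *Interacting domain walls and the five-vertex model*, Phys. Rev. E 49 (1994).
7. H. Y. Huang, F. Y. Wu, H. Kunz, D. Kim, *Interacting dimers on the honeycomb lattice: an exact solution of the five-vertex model*, Physica A 228 (1996); arXiv:cond-mat/9510161.
8. K. Motegi, K. Sakai, *Vertex models, TASEP and Grothendieck polynomials*, J. Phys. A 46 (2013); arXiv:1305.3030.
9. S. Prolhac, *Spectrum of the totally asymmetric simple exclusion process on a periodic lattice – first excited states*, J. Phys. A 47 (2014); arXiv:1404.1315.
10. J. de Gier, R. Kenyon, M. Wheeler, Y. Zhou, *The five vertex model on a rectangle*, arXiv:2606.22004.
11. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
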